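\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HH{\mathcal{H}}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subl}[theorem]{Sublemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{T:sphere}{Theorem \ref{T:sphere}}
\newtheorem*{T:general}{Theorem \ref{T:general}}
\newtheorem*{C:QA}{Corollary \ref{C:QA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{move}{Move}

\numberwithin{equation}{section}

\begin{document}

\title{Strong L-spaces and large integer surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

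\begin{abstract}
In 2011, Levine--Lewallen introduced strong L-spaces, the rational homology spheres $Y$ that have a Heegaard diagram with only $|H_1(Y)|$ generators. In 2014, Greene--Levine asked whether each of these is the branched double cover of an alternating link.

We answer their question affirmatively for all large integer surgeries on knots in homology spheres; the general question remains open. In particular, if an integer surgery on a nontrivial knot of genus $g$ in $S^3$ is a strong L-space, then its slope has absolute value at most $4g+4$. This is within one of the best possible bound. The proof uses Reidemeister torsion to find destabilizations in strong Heegaard diagrams of arbitrary genus.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Ozsv\'ath--Szab\'o proposed in 2004 to measure the complexity of a rational homology sphere $Y$ by the least number of generators in any of its Heegaard diagrams \cite{os}. This number is at least $|H_1(Y)|$. When equality holds, Levine--Lewallen call $Y$ a {\it strong L-space} \cite{ll}. Greene proved that the branched double cover of every nonsplit alternating link has this property \cite{greene}, and Greene--Levine asked about the converse \cite{gl}:

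\begin{quotation}
Is every strong L-space the branched double cover of an alternating link in $S^3$?
\end{quotation}

The answer is yes when $H_1(Y)$ is trivial \cite{ll}, when $|H_1(Y)|\leq 8$, and when $Y$ has a strong diagram of genus two \cite{gl}. Usui has related results in low genus \cite{usui}. Each of these results restricts either the homology or the diagram.

We do not answer the question in general. We settle it for all but finitely many integer surgeries on any knot in any homology sphere, with no hypothesis on the diagram:

\begin{T:general}
Let $K$ be a knot in an integer homology sphere, and let $2d$ be the breadth of its Alexander polynomial. If $p$-surgery on $K$ is a strong L-space for an integer $p$ with $|p|\geq\max\{5,8d+2\}$, then $d=0$ and the surgered manifold is $\pm L(|p|,1)$. In particular, it is the branched double cover of an alternating link.
\end{T:general}

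For knots in $S^3$, the question makes a precise prediction. Rasmussen proved that a lens space surgery on a nontrivial knot of genus $g$ has slope at most $4g+3$ in absolute value \cite{ras}, and McCoy extended this bound to surgeries that yield branched double covers of alternating links \cite{mccoy}. For integer slopes, we confirm the predicted bound up to an error of one:

\begin{T:sphere}
If $K\subset S^3$ is a nontrivial knot of genus $g$ and $S^3_p(K)$ is a strong L-space for an integer $p$, then $|p|\leq 4g+4$.
\end{T:sphere}

(Slope $4g+3$ on the $(2,2g+1)$ torus knot gives a lens space \cite{moser}.) By contrast, once a knot has one positive L-space surgery, all larger surgeries are L-spaces too. For Berge knots, we deduce:

\begin{C:QA}
Infinitely many hyperbolic branched double covers of quasi-alternating links are not strong L-spaces.
\end{C:QA}

McCoy's proof applies Donaldson's theorem to the definite 4-manifolds that come from an alternating diagram. We have no such 4-manifolds, and we work instead with the signs of the intersection points in the Heegaard diagram. All generators of a strong diagram have the same sign, so nothing cancels in the determinants that compute Reidemeister torsion. The torsion therefore determines, up to translation in $H_1(Y)$, the set of generators that contain a given intersection point (Proposition \ref{P:Torsion}). We use this to show that every strong diagram of a large surgery reduces to genus one.

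Section \ref{S:Back} collects the counting formulas. Section \ref{S:Setup} describes two moves and assigns a weight to each curve. Section \ref{S:Main} proves the main results. The proof of one estimate, Lemma \ref{L:Short}, is deferred to \textsection\ref{S:Technical}.

\section{Strong diagrams and torsion}\label{S:Back}

\subsection{Basic definitions}

Let $\HH=(\Sigma;\alpha_1,\dots,\alpha_n;\beta_1,\dots,\beta_n)$ be a genus $n$ Heegaard diagram of a rational homology sphere $Y$. A {\it curve} is one of the $\alpha_i$ or $\beta_j$. A {\it point} is an intersection point of two curves. A {\it generator} is a set of $n$ points that meets every curve once. We write $H=H_1(Y;\Z)$ multiplicatively and put $p=|H|$.

Orient $\Sigma$ and the curves, and let $\varepsilon(e)=\pm1$ be the intersection sign at a point $e$. The matrix $(\alpha_i\cdot\beta_j)$ presents $H$. Expanding its determinant gives one term $\pm1$ for each generator, called the {\it sign} of that generator. The diagram is {\it strong} if it has exactly $p$ generators, or equivalently if all its generators have the same sign.

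Each curve bounds a disk in its handlebody. The loop in that handlebody which meets this disk once, positively, and misses the other disks represents the {\it dual class} of the curve. Write $a_i,b_j\in H$ for the dual classes of $\alpha_i,\beta_j$. The $a_i$ generate $H$, as do the $b_j$. Reversing a curve inverts its dual class. Since every curve is nullhomologous in $Y$,
\begin{equation}\label{E:Relations}
\prod_i a_i^{\alpha_i\cdot\beta_j}=1\ \text{ for each }j,
\qquad
\prod_j b_j^{\alpha_i\cdot\beta_j}=1\ \text{ for each }i.
\end{equation}

\subsection{Counting generators}

The generators are the perfect matchings of the bipartite graph whose vertices are the curves and whose edges are the points. We need two standard facts about matchings. The first is Kenyon's formula for local statistics of dimers \cite{kenyon}.

\begin{fact}\label{F:Count}
Suppose $\HH$ is strong, and let $s=\varepsilon$ or $s=-\varepsilon$. Put $M_{ij}=\sum_{e\in\alpha_i\cap\beta_j}s(e)$ and $G(\beta_j,\alpha_i)=(M^{-1})_{ji}$.
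\begin{enumerate}[label=(\Alph*)]
\item A point $e\in\alpha_i\cap\beta_j$ lies in exactly $p\,s(e)\,G(\beta_j,\alpha_i)$ generators.
\item If also $e'\in\alpha_k\cap\beta_l$, where $k\neq i$ and $l\neq j$, then the number of generators that contain both $e$ and $e'$ is
\[p\,s(e)s(e')\big(G(\beta_j,\alpha_i)G(\beta_l,\alpha_k)-G(\beta_j,\alpha_k)G(\beta_l,\alpha_i)\big).\]
\end{enumerate}
\end{fact}

\begin{proof}
Form $M(z)$ by replacing each $s(e)$ with $s(e)z_e$. Since the generators $x$ all have the same sign,
\[\frac{\det M(z)}{\det M}=\frac1p\sum_x\prod_{e\in x}z_e.\]
Differentiate once for (A) and twice for (B), and set every $z_e=1$.
\end{proof}

\begin{fact}[cf. \cite{lp}]\label{F:Genus}
If every point lies in a generator and every curve contains at least three points, then there are more than $n$ generators.
\end{fact}

\begin{proof}
The real functions on the set of points that sum to $1$ along each curve form an affine space of dimension at least $3n-2n=n$. By the Birkhoff--von Neumann theorem, its nonnegative part is the convex hull of the indicator functions of the generators. The average of these functions is strictly positive, so the convex hull has dimension at least $n$.
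\end{proof}

\subsection{Torsion}

Let $N=\sum_{h\in H}h$. For $\phi,\psi\in\Q[H]$, write $\phi\approx\psi$ if $\chi(\phi)=\chi(\psi)$ for every nontrivial character $\chi:H\to\mathbb{C}^*$. Equivalently, $\phi-\psi$ is a multiple of $N$.

Let $\tau\in\Q[H]$ be a representative of Turaev's maximal abelian torsion of $Y$ \cite{tur1,tur2}. It is well defined up to multiplication by $\pm H$. For $\chi\neq1$, the number $\chi(\tau)$ is the Reidemeister torsion of the $\chi$-twisted chain complex of $Y$ if that complex is acyclic, and is zero otherwise.

The next proposition combines Turaev's formula for torsion in terms of a Fox matrix \cite[Chapter II]{tur2} with the usual identification of generators with the terms of its determinant; compare \cite{fjr}.

\begin{prop}\label{P:Torsion}
Suppose $\HH$ is strong and $p>1$. There are a bijection $h$ from the set of generators to $H$ and a choice of $s=\pm\varepsilon$ with the following properties.
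\begin{enumerate}[label=(\Alph*)]
\item For each $e\in\alpha_i\cap\beta_j$ there is some $k_e\in H$ with
\[\sum_{x\ni e}h(x)\approx s(e)\,k_e\,(a_i-1)(b_j-1)\,\tau.\]
\item For all $i,j$, if $\phi\in\Z[H]$ and $\phi\approx(a_i-1)(b_j-1)\tau$, then the integer $p\,G(\beta_j,\alpha_i)$ is congruent modulo $p$ to the sum of the coefficients of $\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
The diagram gives $Y$ a cell structure with one 0-cell, a 1-cell dual to each $\alpha_i$, a 2-cell for each $\beta_j$, and one 3-cell. For suitable lifts of the cells, the maximal abelian cover has chain complex
\[0\to\Z[H]\xrightarrow{\ \partial_3\ }\Z[H]^n\xrightarrow{\ A\ }\Z[H]^n\xrightarrow{\ \partial_1\ }\Z[H]\to0.\]
Here $\partial_1$ is the row $(a_i-1)$, $\partial_3$ is the column $(b_j-1)$, and
\[A_{ij}=\sum_{e\in\alpha_i\cap\beta_j}\varepsilon(e)h(e)\]
for certain $h(e)\in H$. Put $h(x)=\prod_{e\in x}h(e)$, and let $\sigma$ be the common sign of the generators. Then, for $e\in\alpha_i\cap\beta_j$,
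\begin{equation}\label{E:Expand}
\det A=\sigma\sum_xh(x),\qquad
\varepsilon(e)h(e)(\adj A)_{ji}=\sigma\sum_{x\ni e}h(x).
\end{equation}

Let $\chi\neq1$. Both $\chi(\partial_1)$ and $\chi(\partial_3)$ are nonzero, so $\chi(A)$ is singular. Thus $\sum_xh(x)\approx0$. This sum has $p$ terms, so it equals $N$, and $h$ is a bijection.

If $\chi(A)$ has rank less than $n-1$, then its adjugate and $\chi(\tau)$ both vanish. Otherwise the twisted complex is acyclic and $\adj\chi(A)=c\,\chi(\partial_3)\chi(\partial_1)$ for a scalar $c$. Choose $i,j$ with $\chi(a_i),\chi(b_j)\neq1$. The formula for torsion as an alternating product of minors \cite[Theorem 2.2]{tur1} shows that the based complex has torsion
\[\pm\frac{\chi(\adj A)_{ji}}{(\chi(a_i)-1)(\chi(b_j)-1)}=\pm c,\]
with a sign that does not depend on $\chi$. Hence there are $\zeta=\pm1$ and $k\in H$ such that
\begin{equation}\label{E:Adj}
(\adj A)_{ji}\approx\zeta k\,(a_i-1)(b_j-1)\,\tau\qquad\text{for all }i,j.
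\end{equation}

Take $s=\sigma\zeta\varepsilon$. Then \eqref{E:Expand} and \eqref{E:Adj} give (A). For (B), $\zeta(\adj A)_{ji}-k\phi$ is an integer multiple of $N$. Since $\det(\alpha_i\cdot\beta_j)=\sigma p$, the coefficients of $\zeta(\adj A)_{ji}$ sum to $p\,G(\beta_j,\alpha_i)$.
\end{proof}

\section{Reducing moves and surgery setup}\label{S:Setup}

\subsection{Reduced diagrams}

Both of our moves come from \cite[\textsection\textsection3--4]{gl}.

\begin{move}\label{M:1}
Suppose some point lies in no generator. Proposition 3.1 of \cite{gl} provides isotopies and handleslides after which every point lies in a generator and the number of generators is the same as before. Perform them.
\end{move}

\begin{move}\label{M:2}
Suppose a curve $\gamma$ meets a curve $\delta$ exactly once, and its $m\geq0$ remaining points all lie on a single curve $\delta'$. Slide $\delta'$ over $\delta$ along $m$ subarcs of $\gamma$, so that $\gamma$ contains only one point. Then cancel $\gamma$ and $\delta$ by a destabilization.
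\end{move}

\begin{definition}
A strong diagram is {\it reduced} if it admits neither move.
\end{definition}

\begin{lemma}\label{L:Reduced}
Every strong L-space has a reduced strong diagram.
\end{lemma}

\begin{proof}
Move \ref{M:2} deletes $\gamma$ and $\delta$ and replaces each point of $\delta\setminus\gamma$ with $m$ new points on $\delta'$. The old generators that contain $\gamma\cap\delta$ correspond to the generators that contain no new point. The other old generators contain one of the $m$ points of $\gamma\cap\delta'$ and a point of $\delta\setminus\gamma$; they correspond to the generators that contain a new point. Thus both moves take strong diagrams to strong diagrams. Now choose a strong diagram of least genus and apply Move \ref{M:1} if necessary.
\end{proof}

\subsection{Surgery setup}\label{S:Surgery}

We fix the following data for the rest of \textsection\ref{S:Setup} and for \textsection\ref{S:Bad} and \textsection\ref{S:Technical}.

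\begin{itemize}
\item $K$ is a knot in an integer homology sphere $Z$. Its Alexander polynomial $\Delta\in\Z[t]$ is normalized to have nonzero constant term and $\Delta(1)=1$. It is palindromic of degree $2d$.
\item $Y=Z_p(K)$, where $p\geq4d+5$ is an integer, and $\HH$ is a reduced strong diagram of $Y$.
\item $H=\langle t\mid t^p\rangle$, where $t$ is the class of a meridian. The exterior of $K$ has torsion $\Delta(t)/(t-1)$, and the core of the filling represents $t^{\pm1}$. By the gluing formula for torsion \cite{tur2}, we may choose $\tau$ so that
\[\chi(\tau)=\frac{\Delta(\chi(t))}{(\chi(t)-1)^2}\qquad\text{for all }\chi\neq1.\]
\item Each curve $\gamma$ is oriented so that its dual class is $t^{w(\gamma)}$ with $0\leq w(\gamma)\leq p/2$. We call $w(\gamma)$ the {\it weight} of $\gamma$.
\item $h$ and $s$ are as in Proposition \ref{P:Torsion}. A point $e$ is {\it positive} or {\it negative} according to the sign $s(e)$. We put $X_e=\{h(x):x\ni e\}\subset H$.
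\item $[u]=1+t+\dots+t^{u-1}$, and $\Phi_{u,v}=[u][v]\Delta$.
\end{itemize}

Suppose $\alpha$ and $\beta$ have weights $u$ and $v$. Proposition \ref{P:Torsion} gives
\begin{equation}\label{E:Congruence}
p\,G(\beta,\alpha)\equiv uv\pmod p
\end{equation}
and, for each point $e\in\alpha\cap\beta$,
\begin{equation}\label{E:Sets}
\sum_{y\in X_e}y\approx s(e)\,k_e\,\Phi_{u,v}.
\end{equation}
Since $\HH$ is reduced, every curve contains at least two points and every point lies in a generator. So $X_e$ is neither empty nor all of $H$, and \eqref{E:Sets} implies:

\begin{fact}\label{F:Two}
If curves of weights $u$ and $v$ intersect, then the coefficients of the image of $\Phi_{u,v}$ in $\Z[H]$ take exactly two values, and these are consecutive integers. In particular, all weights are positive.
\end{fact}

\subsection{Short diagrams}

\begin{definition}
The diagram $\HH$ is {\it short} if $u+v+2d\leq p$ whenever curves of weights $u$ and $v$ intersect.
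\end{definition}

We prove the following lemma in \textsection\ref{S:Technical}.

\begin{lemma}\label{L:Short}
The diagram $\HH$ is short if either
\begin{enumerate}[label=(\Alph*)]
\item $p\geq8d+2$, or
\item $Z=S^3$.
\end{enumerate}
\end{lemma}

\begin{convention}
From here through \textsection\ref{S:Bad}, we assume that $\HH$ is short.
\end{convention}

\begin{prop}\label{P:Sets}
Let $e$ be a point on curves of weights $u$ and $v$. Then every coefficient of $\Phi_{u,v}$, both in $\Z[t]$ and in $\Z[H]$, is $0$ or $1$. Moreover:
\begin{enumerate}[label=(\Alph*)]
\item If $e$ is positive, then $X_e$ is a translate of the support of $\Phi_{u,v}$, and $|X_e|=uv$.
\item If $e$ is negative, then $X_e$ is the complement of such a translate, and $|X_e|=p-uv$.
\item $uv<p$ and $(u-1)(v-1)\leq2d$.
\end{enumerate}
\end{prop}

\begin{proof}
The degree of $\Phi_{u,v}$ is $u+v+2d-2\leq p-2$. So no terms combine in $\Z[H]$, and the coefficient of $t^{p-1}$ is zero. The coefficients sum to $uv>0$, so the two values in Fact \ref{F:Two} are $0$ and $1$. Parts (A) and (B) now follow from \eqref{E:Sets}. Counting terms gives $uv\leq u+v+2d-1$, which implies (C).
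\end{proof}

\begin{prop}\label{P:Three}
Every curve contains at least three points. Hence $n<p$.
\end{prop}

\begin{proof}
Suppose $\gamma$ contains exactly two points. Since Move \ref{M:2} is unavailable, both lie on the same curve $\delta$. Every generator uses one of them, so $\delta$ has no other points. Exchanging the two points takes generators to generators, so they have the same sign. Now \eqref{E:Relations} forces $w(\gamma)=w(\delta)=p/2$, contrary to Proposition \ref{P:Sets} (C). The second claim follows from Fact \ref{F:Genus}.
\end{proof}

For a point $e$ on a curve $\gamma$, the {\it opposite weight} $u(e)$ is the weight of the other curve through $e$. By \eqref{E:Relations},
\[\lambda(\gamma)=\frac1p\sum_{e\in\gamma}s(e)u(e)\]
is an integer.

\begin{prop}\label{P:Negative}
Each curve $\gamma$ contains exactly $1-\lambda(\gamma)w(\gamma)$ negative points.
\end{prop}

\begin{proof}
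The sets $X_e$ with $e\in\gamma$ partition $H$. If $m$ of these points are negative, then Proposition \ref{P:Sets} gives $p=p\,\lambda(\gamma)w(\gamma)+pm$.
\end{proof}

Thus every curve is of one of the following three types.

\begin{definition}
A curve $\gamma$ is:
\begin{itemize}
\item {\it terminal} if $\lambda(\gamma)=1$; then it has weight $1$ and no negative points.
\item {\it balanced} if $\lambda(\gamma)=0$; then it has exactly one negative point, whose opposite weight is the sum of the opposite weights of its positive points.
\item {\it bad} if $\lambda(\gamma)<0$.
\end{itemize}
\end{definition}

\section{Main results}\label{S:Main}

We first rule out bad curves. A congruence then shows that only one $\alpha$-curve is terminal, after which any balanced curve would allow Move \ref{M:2}.

\subsection{Bad curves}\label{S:Bad}

\begin{subl}\label{SL:Bad}
A bad curve has weight $2$. The opposite weight $u$ of each of its negative points satisfies $3\leq u\leq2d+1$.
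\end{subl}

\begin{proof}
Let $\gamma$ have weight $w$ and $\lambda(\gamma)=-k<0$. Then $\gamma$ has $1+kw$ negative points. The sum $U$ of their opposite weights is at least $kp$, with equality only if $\gamma$ has no positive points.

If $w=1$, then $U\leq(k+1)p/2$. This forces $k=1$ and $U=p$, so $\gamma$ has only two points, contrary to Proposition \ref{P:Three}.

If $w\geq2$, then each opposite weight is at most $1+2d/(w-1)$, by Proposition \ref{P:Sets} (C). When $w\geq2d+2$, they all equal $1$, so $U\leq1+kp/2<kp$. When $3\leq w\leq2d+1$,
\begin{align*}
U&\leq k(w+1)\Big(1+\frac{2d}{w-1}\Big)\\
&=k\Big(2d+2+(w-1)+\frac{4d}{w-1}\Big)\leq k(4d+4)<kp,
\end{align*}
because $y+4d/y\leq2d+2$ for $2\leq y\leq2d$.

Therefore $w=2$. There are $2k+1$ negative points, and each has opposite weight at most $2d+1$. Hence each has opposite weight at least $kp-2k(2d+1)\geq3$.
\end{proof}

\begin{lemma}\label{L:Bad}
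No curve is bad.
\end{lemma}

\begin{proof}
The argument is symmetric in the two families of curves, so suppose that a $\beta$-curve $\beta$ is bad. By Sublemma \ref{SL:Bad}, it has weight $2$. It has at least three negative points, and they lie on $\alpha$-curves of weight at least $3$. These curves are neither terminal nor bad. So they are balanced, and hence distinct. Choose two of them and relabel them $\alpha_1,\alpha_2$, so that their weights satisfy $u_1\geq u_2$. Let $e_i\in\alpha_i\cap\beta$ be the negative points.

The curve $\alpha_2$ has at least two positive points, and their opposite weights sum to $2$. So it has exactly two, $e'$ and $e''$, and they lie on curves $\beta'$ and $\beta''$ of weight $1$. Fact \ref{F:Count} (A) and Proposition \ref{P:Sets} give
\[G(\beta,\alpha_i)=\frac{2u_i}{p}-1,\qquad G(\beta',\alpha_2)=G(\beta'',\alpha_2)=\frac{u_2}{p}.\]
By \eqref{E:Congruence}, there are integers $c',c''$ with
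\[G(\beta',\alpha_1)=\frac{u_1}{p}-c',\qquad G(\beta'',\alpha_1)=\frac{u_1}{p}-c''.\]
The $(2,1)$ entry of $MM^{-1}$ is zero, which says that
\[G(\beta',\alpha_1)+G(\beta'',\alpha_1)=G(\beta,\alpha_1).\]
Thus $c'+c''=1$, and we may assume that $c''\leq0$. By Fact \ref{F:Count} (B), the number of generators that contain both $e_1$ and $e''$ is
\[-p\left(\Big(\frac{2u_1}{p}-1\Big)\frac{u_2}{p}-\Big(\frac{2u_2}{p}-1\Big)\Big(\frac{u_1}{p}-c''\Big)\right)=u_2-u_1+c''(p-2u_2).\]
The right side is at most zero, so there are no such generators. No generator contains both $e_1$ and $e_2$ either. Every generator contains one of $e_2,e',e''$, so
\[X_{e_1}\subset X_{e'}.\]

Now $\Phi_{u_1,2}$ has degree $u_1+2d\leq4d+1\leq p-4$. By Proposition \ref{P:Sets} (B), $X_{e_1}$ contains two consecutive powers of $t$. So does $X_{e'}$, and therefore so does the support of $\Phi_{u_2,1}$ in $H$. But then $\Phi_{u_2,2}=(1+t)\Phi_{u_2,1}$ has a coefficient equal to $2$ in $\Z[H]$. This contradicts Proposition \ref{P:Sets} at the point $e_2$.
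\end{proof}

\begin{theorem}\label{T:Short}
If $\HH$ is short, then it has genus one, $d=0$, and $Y\cong\pm L(p,1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:Bad}, every curve is terminal or balanced. Let $\gamma$ be balanced, and let $\gamma^*$ be the other curve through its negative point. Then $\gamma^*$ is balanced too. It has at least two positive points, and their opposite weights sum to $w(\gamma)$. Hence:
\begin{equation}\label{E:Descend}
\begin{matrix}
\text{each positive point of }\gamma^*\text{ lies on a curve in the}\\
\text{same family as }\gamma\text{ whose weight is less than }w(\gamma).
\end{matrix}
\end{equation}
In particular, a curve of least weight in either family is terminal.

Let $r$ be the number of terminal $\alpha$-curves, and let $\beta$ be a terminal $\beta$-curve. By definition, $\sum_jM_{ij}w(\beta_j)=p\,\lambda(\alpha_i)$ for each $i$. Multiplying by $M^{-1}$ and using \eqref{E:Congruence}, we obtain
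\[1=w(\beta)=\sum_{\alpha\text{ terminal}}p\,G(\beta,\alpha)\equiv r\pmod p.\]
Proposition \ref{P:Three} gives $r\leq n<p$, so $r=1$.

Suppose some $\alpha$-curve is balanced, and choose one, $\alpha$, of least weight. By \eqref{E:Descend}, every positive point of $\alpha^*$ lies on the unique terminal $\alpha$-curve. The only other point of $\alpha^*$ lies on $\alpha$. So $\HH$ admits Move \ref{M:2}, a contradiction.

Thus $n=1$ and both curves are terminal. The cores of the two solid tori both represent $t$, so $Y\cong\pm L(p,1)$. Finally, the coefficients of $\Phi_{1,1}=\Delta$ are $0$ or $1$ and sum to $1$, so $d=0$.
\end{proof}

\subsection{Proof of the surgery bounds}

A strong diagram of $Y$ gives a strong diagram of $-Y$. So in both theorems we may assume that $p>0$, after reversing the ambient orientation.

\begin{theorem}\label{T:general}
Let $K$ be a knot in an integer homology sphere, and let $2d$ be the breadth of its Alexander polynomial. If $p$-surgery on $K$ is a strong L-space for an integer $p$ with $|p|\geq\max\{5,8d+2\}$, then $d=0$ and the surgered manifold is $\pm L(|p|,1)$. In particular, it is the branched double cover of an alternating link.
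\end{theorem}

\begin{proof}
The hypothesis implies that $p\geq4d+5$. Lemma \ref{L:Reduced} provides a reduced strong diagram, and it is short by Lemma \ref{L:Short} (A). Apply Theorem \ref{T:Short}. The lens spaces $\pm L(p,1)$ are the branched double covers of the $(2,\pm p)$ torus links, in some order.
\end{proof}

\begin{theorem}\label{T:sphere}
If $K\subset S^3$ is a nontrivial knot of genus $g$ and $S^3_p(K)$ is a strong L-space for an integer $p$, then $|p|\leq 4g+4$.
\end{theorem}

\begin{proof}
A strong L-space is an L-space, and a knot in $S^3$ with an L-space surgery has $d=g$ \cite{osgenus,oslens}. If $p\geq4g+5$, then Lemma \ref{L:Reduced}, Lemma \ref{L:Short} (B), and Theorem \ref{T:Short} give $g=0$.
\end{proof}

\begin{cor}\label{C:QA}
Infinitely many hyperbolic branched double covers of quasi-alternating links are not strong L-spaces.
\end{cor}

\begin{proof}
Let $K$ be a hyperbolic Berge knot with a positive lens space surgery, such as the $(-2,3,7)$ pretzel knot. For every sufficiently large integer $p$, the manifold $S^3_p(K)$ is the branched double cover of a quasi-alternating link \cite{watson}. It is hyperbolic by Thurston's Dehn surgery theorem, and it is not strong by Theorem \ref{T:sphere}.
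\end{proof}

By McCoy's theorem, an example for either of the following problems would answer Greene--Levine's question in the negative.

\begin{problem}
Is $(4g+4)$-surgery on a knot of genus $g>0$ in $S^3$ ever a strong L-space?
\end{problem}

\begin{problem}
Can a knot of genus $g>0$ in $S^3$ have a strong L-space surgery whose slope is greater than $4g+3$ and not an integer?
\end{problem}

\section{Proof of the technical lemma from \textsection\ref{S:Setup}}\label{S:Technical}

We keep the setup of \textsection\ref{S:Surgery} and suppose that $\HH$ is not short. Then two intersecting curves have weights $u,v$ with
\begin{equation}\label{E:Long}
1\leq u\leq v\leq p/2,\qquad u+v\geq p-2d+1.
\end{equation}
In particular $d\geq1$. Under either hypothesis of Lemma \ref{L:Short}, we will find two coefficients of $\Phi_{u,v}$ in $\Z[H]$ that differ by more than $1$. This contradicts Fact \ref{F:Two}.

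\subsection{The coefficients of $\Phi_{u,v}$}

Write $t^{-d}\Delta=\sum_ic_it^i$, so that $c_i=c_{-i}$. For $i\in\Z$, put
\[V(i)=\frac12\sum_jc_j\,|i-j|=\frac{|i|}{2}+T_i,\qquad\text{where }T_i=\sum_{j\geq1}j\,c_{|i|+j}.\]
The $T_i$ are the {\it torsion coefficients} of $K$. The function $V$ is even, equals $|i|/2$ when $|i|\geq d$, and satisfies $V(i+1)-2V(i)+V(i-1)=c_i$.

Let $P=(u+v)/2$ and $Q=(v-u)/2$. Since
\[t^{1-P}[u][v]\,(t-2+t^{-1})=t^P+t^{-P}-t^Q-t^{-Q},\]
the coefficient of $t^x$ in $t^{1-P-d}\Phi_{u,v}$, for $x\in P+\Z$, is
\[f(x)=V(x+P)+V(x-P)-V(x+Q)-V(x-Q).\]
The function $f$ is even and vanishes when $|x|\geq P+d$. The coefficients of $\Phi_{u,v}$ in $\Z[H]$ are the values of
\[F(x)=\sum_{k\in\Z}f(x+kp).\]

\begin{proof}[Proof of Lemma \ref{L:Short} (A)]
If $p\geq8d+2$, then \eqref{E:Long} gives $u\geq2d+2$. Suppose $Q+d\leq x\leq P-d$. Then $|x+kp|\geq P+d$ for all $k\neq0$, and all four arguments of $V$ in $f(x)$ have absolute value at least $d$. Hence $F(x)=f(x)=P-x$. Therefore
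\[F(Q+d)-F(P-d)=u-2d\geq2.\qedhere\]
\end{proof}

\subsection{Knots in the 3-sphere}

Now let $Z=S^3$. Then $K$ has a positive L-space surgery, and $d$ is its genus. We use Rasmussen's bound on the torsion coefficients of such a knot.

\begin{fact}[{\cite[\textsection2]{ras}}]\label{F:Ras}
If a knot of genus $d$ in $S^3$ has a positive L-space surgery, then $T_i\leq\lceil(d-|i|)/2\rceil$ whenever $|i|\leq d$.
\end{fact}

We remove the rounding by averaging. Given a function $\varphi$ on $\Z$ or on $\frac12+\Z$, and given $y\in\frac12\Z$, put
\[\overline\varphi(y)=\begin{cases}
\frac14\big(\varphi(y-1)+2\varphi(y)+\varphi(y+1)\big)&\text{if }\varphi(y)\text{ is defined},\\[2pt]
\frac12\big(\varphi(y-\frac12)+\varphi(y+\frac12)\big)&\text{otherwise}.
\end{cases}\]
This operation is linear and commutes with translations.

For $|i|\leq d+1$, Fact \ref{F:Ras} and the equation $T_{d+1}=0$ give $V(i)\leq d/2$ when $d-i$ is even and $V(i)\leq(d+1)/2$ when $d-i$ is odd. Both averages give total weight $\frac12$ to each parity. So, with $D=d+\frac12$,
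\begin{equation}\label{E:Average}
\overline V(y)\leq\frac D2\ \text{ if }|y|\leq D,\qquad
\overline V(y)=\frac{|y|}{2}\ \text{ if }|y|\geq D.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:Short} (B)]
Let $R=p/2-P$. From \eqref{E:Long} and $p\geq4d+5$, we have
\[0\leq Q\leq R<D<P\leq p/2-Q.\]

If $|x|\leq1$, then $F(x)=f(x)$, because $p-1\geq P+d$. Thus \eqref{E:Average} gives
\[\overline F(0)=2\overline V(P)-2\overline V(Q)\geq P-D.\]

If $|x-p/2|\leq1$, then $F(x)=f(x)+f(x-p)$. Since $f$ is even, $\overline F(p/2)=2\overline f(p/2)$. Using \eqref{E:Average} again,
\begin{align*}
\overline F(p/2)&=2\overline V(p/2+P)+2\overline V(R)-2\overline V(p/2+Q)-2\overline V(p/2-Q)\\
&=2\overline V(R)-R\\
&\leq D-R.
\end{align*}

Subtracting, we find that
\[\overline F(0)-\overline F(p/2)\geq P+R-2D=\frac p2-2d-1\geq\frac32.\]
Both terms on the left are averages of values of $F$, so two values of $F$ differ by more than $1$.
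\end{proof}

\end{document}
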